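\documentclass[pra,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\up}{\uparrow}
\newcommand{\down}{\downarrow}
\newcommand{\defs}{:=}

\begin{document}

\title{Optimal detection of two-site spin-entanglement from parity images\\ with arbitrary particle-number fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly how much two-site spin-entanglement can be certified by a quantum gas microscope restricted to global pulses of random phase, removal of one spin species, and parity imaging. Existing bounds for this setting rest on assumptions about holes and multiply occupied sites. Our bound uses the same four types of images and holds for every state of two-component bosons. It is optimal: for any data, we construct a state that reproduces them and has exactly the certified entanglement of particles. For spin-impurity dynamics, the bound has a closed form and loses only a second-order term in the density of uncorrelated defects. Two further global sequences give an assumption-free bound for the singly occupied sector alone. We also obtain the optimal bound for fermions.
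\end{abstract}

\maketitle

\section{Introduction}

Site-resolved imaging of optical lattices~\cite{Bakr,Sherson} gives access to entanglement between chosen parts of a many-body system. In Hubbard systems, the spins are carried by atoms whose local number fluctuates. Their entanglement is then quantified by the entanglement of particles~\cite{Wiseman,Dowling}, which excludes superpositions of different local atom numbers.

Mazza, Rossini, Fazio, and Endres~\cite{Mazza} derived lower bounds for this quantity under three experimental restrictions: pulses are global and have a random phase, only one spin species is imaged, and only the parity of its atom number is recorded. Fukuhara \emph{et al.}~\cite{Fukuhara} used these bounds to observe an entanglement wave in a Bose-Hubbard chain. The global-pulse method was later proposed as a probe of many-body localization~\cite{Iemini}.

The restrictions come at a price. One of the two bounds of Ref.~\cite{Mazza} assumes at most two atoms per site and the absence of a certain coherence, and it still loses signal in proportion to the hole density. The other avoids this loss by assuming uncorrelated defects. Without these assumptions, both can be positive for separable states.

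Later work has mainly improved the readout, through Stern-Gerlach separation~\cite{Fukuhara,Boll}, imaging without parity projection~\cite{Su}, or additional control sequences before a parity image~\cite{Mark}. Spin-resolved microscopy has recently been used to measure two-site entanglement in the Fermi-Hubbard model~\cite{Bippus}. Number fluctuations have also been included in collective witnesses~\cite{Toth} and in Bell tests with identified defects~\cite{Hernandez}. To our knowledge, it has remained open what the restricted measurements certify when nothing is known about the state.

Here we answer this question by finding the least entanglement compatible with the data, a criterion developed in Refs.~\cite{Audenaert,Guehne,Eisert}. Although the local Hilbert space is infinite-dimensional, the answer is an explicit convex minimization over three real variables. Two ingredients are borrowed. A parity measurement after a balanced beam splitter measures the exchange of two bosonic modes~\cite{Alves}. Further, two Fock states related by this exchange can be treated as a qubit, as done in Ref.~\cite{Schlichtholz} and in the spirit of squashing models~\cite{Moroder}. What we add is the exact treatment of the information lost through the random phase and the parity projection.

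The paper is organized as follows. Section~\ref{setting} defines the problem and recalls the known bounds. Section~\ref{analysis} works out what the images reveal about the state. In Sec.~\ref{main}, we derive the bound, prove its optimality, and apply it to impurity dynamics. Section~\ref{half} treats the spin-$1/2$ sector and Sec.~\ref{fermions} treats fermions. We close with a conclusion and outlook.

\section{Spin-entanglement and observables}\label{setting}

\subsection{Entanglement of particles}

We consider two sites $A$ and $B$ holding bosons of species $\pm$. The local Fock states $\ket{n^+,n^-}$ have atom number $n=n^++n^-$ and spin projection $m=(n^+-n^-)/2$. A site is called odd or even according to $n$. For $n=1$, we write $\ket{\up}=\ket{1,0}$ and $\ket{\down}=\ket{0,1}$.

The concurrence~\cite{Wootters,Rungta} of an unnormalized vector is $C(\psi)=f({\rm Tr}_A\ket{\psi}\bra{\psi})$, with
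\begin{align}
f(\hat\sigma)=\sqrt{2[({\rm Tr}\,\hat\sigma)^2-{\rm Tr}\,\hat\sigma^2]}.\nonumber
\end{align}
For mixed states, $C(\hat\rho)$ is the infimum of $\sum_iC(\psi_i)$ over all decompositions $\hat\rho=\sum_i\ket{\psi_i}\bra{\psi_i}$. As in Ref.~\cite{Mazza}, the entanglement of particles is
\begin{align}
E_p(\hat\rho)=\sum_{n_A,n_B}C(\hat\rho^{n_A,n_B}),
\end{align}
where $\hat\rho^{n_A,n_B}$ is the unnormalized projection onto fixed local atom numbers. The term $C(\hat\rho^{1,1})$ belongs to the spin-$1/2$ sector. By construction, $C$ and $E_p$ are homogeneous and subadditive.

We need two standard facts. First, orthogonal projectors $\hat\Pi_i$ that act on one site and sum to the identity obey
\begin{align}
\sum_iC(\hat\Pi_i\hat\rho\hat\Pi_i)\leq C(\hat\rho).\label{mono}
\end{align}
For a pure state, such projectors split the reduced state of the other site into a sum. Equation~\eqref{mono} then follows from $f(\hat\sigma+\hat\sigma')\geq f(\hat\sigma)+f(\hat\sigma')$, a consequence of the reverse Cauchy-Schwarz inequality for the Lorentzian form $f^2$. It extends to mixed states by applying it to every decomposition.

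Second, consider two qubits with local basis $m=\pm\ell$ and populations $w_{\pm\pm}$, and define
\begin{gather}
t=2\Re\bra{\ell,-\ell}\hat\rho\ket{-\ell,\ell},\nonumber\\
x=\sqrt{w_{++}w_{--}},\qquad y=\sqrt{w_{+-}w_{-+}}.\nonumber
\end{gather}
Then
\begin{align}
|t|\leq2y,\qquad |t|\leq C(\hat\rho)+2x.\label{qubit}
\end{align}
The first inequality is positivity of $\hat\rho$. The second follows by summing $2|\psi_{+-}\psi_{-+}|\leq C(\psi)+2|\psi_{++}\psi_{--}|$ over a decomposition and using the Cauchy-Schwarz inequality. If this coherence is real and is the only one present, the X-state formula~\cite{Yu} gives
\begin{align}
C(\hat\rho)=\max(0,|t|-2x).\label{xstate}
\end{align}

\subsection{Observables}

A global pulse acts on each atom as
\begin{align}
R(\theta,\phi)=\begin{pmatrix}
\cos(\theta/2)&ie^{i\phi}\sin(\theta/2)\\
ie^{-i\phi}\sin(\theta/2)&\cos(\theta/2)
\end{pmatrix}.\nonumber
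\end{align}
The phase $\phi$ is common to both sites, uniformly random, and not recorded. After the pulse, the minus atoms are pushed out and the parity of the remaining atoms is imaged. We denote by $P_v(\theta)$ the probability of the outcome $v\in\{00,01,10,11\}$, where the first bit refers to $A$.

An image without push-out gives the probabilities $p_{oo},p_{oe},p_{eo},p_{ee}$ for odd ($o$) and even ($e$) occupation of $A$ and $B$. By the \emph{data} we mean these four numbers together with all $P_v(\theta)$ for $\theta=0,\pi/2,\pi$. These are the settings of Ref.~\cite{Mazza}. We take the operations to be ideal and the probabilities to be those of some state.

The $\pi/2$ data are equivalent to the three numbers
\begin{align}
a&\defs1-2P_{10}(\pi/2)-2P_{11}(\pi/2),\nonumber\\
b&\defs1-2P_{01}(\pi/2)-2P_{11}(\pi/2),\nonumber\\
K&\defs1-2P_{10}(\pi/2)-2P_{01}(\pi/2).\label{abK}
\end{align}

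\subsection{Known bounds and their assumptions}

In this notation, the two bounds on $C(\hat\rho^{1,1})$ derived in Ref.~\cite{Mazza} read
\begin{align}
\bar G_b&=K-a-b-2\sqrt{P_{11}(0)P_{11}(\pi)},\nonumber\\
\bar G_c&=|K-ab|-2\sqrt{P_{11}(0)P_{11}(\pi)}.\label{old}
\end{align}
The first assumes at most two atoms per site (\textbf{A1}) and no coherence between $\ket{2,0}\ket{0,2}$ and $\ket{0,2}\ket{2,0}$ (\textbf{A2}). The second assumes that single occupation of $A$ and of $B$ are independent (\textbf{B1}) and that multiply occupied sites are uncorrelated (\textbf{B2}).

Two separable states show that such assumptions cannot simply be dropped. Their data follow from Eqs.~\eqref{ab} and \eqref{K} below.
\begin{itemize}
\item The equal mixture of two empty sites and $\ket{\down}\ket{\down}$ has $a=b=K=1/2$ and $P_{11}(0)=0$. Hence $\bar G_c=1/4$.
\item The product state with $(\ket{2,0}+\ket{0,2})/\sqrt2$ on each site has $a=b=P_{11}(0)=0$ and $K=1/2$. Hence $\bar G_b=\bar G_c=1/2$.
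\end{itemize}
The second state satisfies \textbf{A1}, so this assumption alone does not suffice for $\bar G_b$. It even satisfies \textbf{B1} and \textbf{B2}, unless the latter is imposed on the phase-averaged state, because the common random phase correlates the two sites.

\section{Analysis of the problem}\label{analysis}

\subsection{Parity after a $\pi/2$ pulse}

The parity $(-1)^{\hat n^+}$ is the second-quantized form of the matrix ${\rm diag}(-1,1)$. For $\theta=\pi/2$, the matrix $R^\dagger{\rm diag}(-1,1)R$ maps $\ket{\up}\to e^{i\chi}\ket{\down}$ and $\ket{\down}\to e^{-i\chi}\ket{\up}$, with $\chi=\pi/2-\phi$. The observable measured on each site is therefore
\begin{align}
\hat X\ket{n^+,n^-}=e^{2im\chi}\ket{n^-,n^+}.\label{X}
\end{align}
The numbers $a$, $b$, and $K$ are the phase averages of $\langle\hat X_A\rangle$, $\langle\hat X_B\rangle$, and $\langle\hat X_A\hat X_B\rangle$. Only $m=0$ survives the single-site average, so that
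\begin{align}
a={\rm Prob}(m_A=0),\qquad b={\rm Prob}(m_B=0).\label{ab}
\end{align}
In the two-site average, only $m_A+m_B=0$ survives.

We call the projection of $\hat\rho$ onto fixed $(n_A,|m_A|,n_B,|m_B|)$ a \emph{block}. A block is \emph{matched} if $|m_A|=|m_B|=\ell>0$. It then describes two qubits, which are both odd or both even, and it contributes its coherence $t$ to $K$. Thus,
\begin{align}
K=z+T_o+T_e,\label{K}
\end{align}
where $z={\rm Prob}(m_A=m_B=0)$, and $T_o$ ($T_e$) is the sum of $t$ over all odd (even) matched blocks.

\subsection{Constraints on the populations}\label{populations}

The other three settings depend only on the parities of $n^+$ and $n^-$. We encode these in the \emph{type} $(k,k')$ of a site,
\begin{align}
k=n^+\bmod2,\qquad k'=1-(n^-\bmod2).\nonumber
\end{align}
A site is odd exactly if $k=k'$. For example, $\ket{\up}$ has type $(1,1)$ and $\ket{\down}$ has type $(0,0)$.

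Let $\Gamma_{v,v'}$ be the joint probability of $v=k_Ak_B$ and $v'=k'_Ak'_B$. Since a $\pi$ pulse exchanges the species, the three settings measure precisely
\begin{align}
r_v&\defs\sum_{v'}\Gamma_{v,v'}=P_v(0),\nonumber\\
c_v&\defs\sum_{v'}\Gamma_{v',v}=P_{v\oplus11}(\pi),\nonumber\\
\omega_g&\defs\sum_v\Gamma_{v,v\oplus g}.\label{marginals}
\end{align}
Here $\oplus$ is bitwise addition and $(\omega_{00},\omega_{01},\omega_{10},\omega_{11})=(p_{oo},p_{oe},p_{eo},p_{ee})$.

We need the populations $q_v\defs\Gamma_{v,v}$ of the sector with two odd sites. They are not measured individually. To constrain them, define for $u\neq v$
\begin{align}
U_v&\defs\min(r_v,c_v),\nonumber\\
W_{u,v}&\defs\tfrac12(r_u+r_v+c_u+c_v+\omega_{00}+\omega_{u\oplus v}-1).\nonumber
\end{align}
We claim that the $q$ compatible with Eq.~\eqref{marginals} form exactly the polytope
\begin{align}
{\cal Q}\defs\Big\{q:\ &\sum_vq_v=p_{oo},\quad 0\leq q_v\leq U_v,\nonumber\\
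&q_u+q_v\leq W_{u,v}\ \text{for all } u\neq v\Big\}.\label{Q}
\end{align}

For necessity, note that $\{u,v\}$ and its complement are the two cosets of $\{00,u\oplus v\}$. The entries of $\Gamma$ with exactly one index in $\{u,v\}$ therefore sum to $1-\omega_{00}-\omega_{u\oplus v}$. This gives
\begin{align}
W_{u,v}=q_u+q_v+\Gamma_{u,v}+\Gamma_{v,u},\label{W}
\end{align}
from which the pair constraints follow. The remaining constraints are immediate. Equation~\eqref{W}, applied to the actual state, also shows that $W_{u,v}\leq r_u+r_v$.

For sufficiency, take $q\in{\cal Q}$ and put $L_{uv}=W_{u,v}-q_u-q_v\geq0$ and $d_u=r_u-q_u\geq0$. The definition of $W$ gives
\begin{align}
\sum_{v\neq u}L_{uv}=d_u+c_u-q_u.\label{degree}
\end{align}
In particular, the six $L_{uv}$ and the four $d_u$ have the same total $1-p_{oo}$. We want to split each $L_{uv}$ into nonnegative parts $\Gamma_{u,v}$ and $\Gamma_{v,u}$ such that $\sum_{v\neq u}\Gamma_{u,v}=d_u$.

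By the supply-demand theorem~\cite{Gale}, this is possible if and only if every set $S$ of indices satisfies
\begin{align}
\sum_{\{u,v\}\subset S}L_{uv}\leq\sum_{u\in S}d_u.\nonumber
\end{align}
The cases $|S|=1$ and $|S|=4$ have been checked. For $|S|=2$, the condition is $W_{u,v}\leq r_u+r_v$. For $|S|=3$, Eq.~\eqref{degree} turns it into $q_u\leq c_u$ for the omitted index $u$. The splitting therefore exists.

The resulting table has the correct row sums, and by Eq.~\eqref{degree} the correct column sums. Finally, each $g\neq00$ is the difference of two complementary pairs, whose $L$ add up to $\omega_g$ by the definition of $W$. This proves the claim.

\subsection{Constraints on the even sites}\label{even}

Let $s$ be the probability that both sites are even and both have $m\neq0$. Only even sites can have $m=0$, so the event that $m_A=0$ and $B$ is odd has probability at most $p_{eo}$. We define
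\begin{align}
a_0\defs\max(0,a-p_{eo}),\qquad b_0\defs\max(0,b-p_{oe}).\nonumber
\end{align}
The probability that $m_A=0$ and $B$ is even is then at least $\max(z,a_0)$, and likewise with the sites exchanged. Inclusion-exclusion gives
\begin{align}
s\leq s(z)\defs p_{ee}+z-\max(z,a_0)-\max(z,b_0).\label{s}
\end{align}
Since $s\geq0$, the unknown $z$ lies between
\begin{align}
z_-&\defs\max(0,a_0+b_0-p_{ee}),\nonumber\\
z_+&\defs\min(a,b,p_{ee}).\label{zpm}
\end{align}
We have $a_0,b_0\leq p_{ee}$, so $s(z)\geq0$ on this whole interval. The slope of $s(z)$ is $0$ or $\pm1$. Hence the four functions $z\pm s(z)$ and $z\pm s(z)/2$ are nondecreasing.

\section{Scheme for arbitrary occupation numbers}\label{main}

\subsection{Lower bound}

Applying Eq.~\eqref{mono} on both sites gives $E_p\geq C_o+C_e$, where $C_o$ ($C_e$) is the total concurrence of the odd (even) matched blocks. We bound the two terms separately, using
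\begin{align}
\alpha\defs\sqrt{q_{11}q_{00}},\qquad\beta\defs\sqrt{q_{10}q_{01}}.\nonumber
\end{align}

On an odd site, the states $m=\pm\ell$ have opposite values of $k$. The four basis states of an odd matched block thus carry the four values of $v$. The numbers $x$ and $y$ of this block equal, in some order, the numbers $\alpha'$ and $\beta'$ formed from its own populations. In either order, Eq.~\eqref{qubit} implies
\begin{gather}
|t|\leq C+2\min(\alpha',\beta'),\qquad |t|\leq2\alpha'+2\beta',\nonumber\\
2|t|\leq C+2\alpha'+2\beta'.\nonumber
\end{gather}
The Cauchy-Schwarz inequality gives $\sum\alpha'\leq\alpha$ and $\sum\beta'\leq\beta$. Summing over blocks, we obtain
\begin{align}
C_o\geq\Phi(|T_o|,q),\qquad|T_o|\leq2\alpha+2\beta,\label{odd}
\end{align}
where
\begin{align}
\Phi(\tau,q)\defs\max(0,\ \tau-2\alpha,\ \tau-2\beta,\ 2\tau-2\alpha-2\beta).\label{Phi}
\end{align}

An even matched block of trace $w$ has $2x+2y\leq w$. Adding the two inequalities~\eqref{qubit} gives $2|t|\leq C+w$, and the first alone gives $|t|\leq w$. Therefore,
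\begin{align}
C_e\geq\max(0,2|T_e|-s)\geq|T_e|-\frac s2,\qquad|T_e|\leq s.\label{evenbound}
\end{align}

We now add Eqs.~\eqref{odd} and \eqref{evenbound} for each entry of $\Phi$ and use $|T_o|+|T_e|\geq|K-z|$. This yields $E_p\geq\Phi(|K-z|-s/2,q)$. To eliminate $z$ and $s$, define the measurable quantities
\begin{align}
K_\pm&\defs z_\pm\pm\tfrac12s(z_\pm),\nonumber\\
\tau&\defs\max(0,\,K-K_+,\,K_--K).\label{tau}
\end{align}
By Sec.~\ref{even}, $|K-z|-s/2$ is at least $K-K_+$ and at least $K_--K$. Since $\Phi$ is nondecreasing in its first argument and vanishes when that argument is not positive, $E_p\geq\Phi(\tau,q)$. With $q\in{\cal Q}$, we arrive at the first part of our main result.

\medskip
\noindent\textbf{Theorem.} \emph{Every two-site state of two-component bosons satisfies}
\begin{align}
E_p(\hat\rho)\geq F\defs\min_{q\in{\cal Q}}\Phi(\tau,q),\label{F}
\end{align}
\emph{where ${\cal Q}$ and $\tau$ are obtained from the data through Eqs.~\eqref{Q} and \eqref{tau}. Moreover, there is a state with the same data, at most four atoms per site, and $E_p=F$.}
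\medskip

The function $\Phi$ is convex in $q$, and ${\cal Q}$ has dimension at most three. The constraints in Eq.~\eqref{Q} also give a bound that needs no minimization,
\begin{align}
E_p\geq F\geq F_0\defs\tau-\min\big(2\sqrt{U_{11}U_{00}},\,W_{11,00}\big).\label{F0}
\end{align}

\subsection{Optimality of the bound}

We now construct the state announced in the theorem. Fix a minimizer $q$ in Eq.~\eqref{F} and extend it to a table $\Gamma$ as in Sec.~\ref{populations}. Any state whose types are distributed according to $\Gamma$ reproduces the three settings other than $\pi/2$.

We first show that, together with $\Gamma$, $a$, and $b$, any values
\begin{align}
z\in[z_-,z_+],\quad|T_o|\leq2\alpha+2\beta,\quad|T_e|\leq s(z)\label{allowed}
\end{align}
can be realized by a state with
\begin{align}
E_p\leq\Phi(|T_o|,q)+\max\big(0,2|T_e|-s(z)\big).\label{cost}
\end{align}
This state is a sum of parts for the different parity sectors. By subadditivity, we may bound each part separately.

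\emph{Both sites odd.} We use two blocks. The first is the spin-$1/2$ sector. Its coherence connects $v=10$ with $v=01$, so populations $q$ give $x=\alpha$ and $y=\beta$. In the second, $A$ holds one atom and $B$ is in $\ket{1,2}$ or $\ket{2,1}$. The state $\ket{1,2}$ has $k=1$ but $m=-1/2$. The coherence now connects $v=11$ with $v=00$, so that $x=\beta$ and $y=\alpha$.

If $|T_o|\leq2\max(\alpha,\beta)$, we put all populations in the block with the larger $y$ and choose $t=T_o$. By Eq.~\eqref{xstate}, the concurrence is $\max[0,|T_o|-2\min(\alpha,\beta)]=\Phi(|T_o|,q)$.

For $|T_o|=2\alpha+2\beta$, we put $q_{10},q_{01}$ in the first block and $q_{11},q_{00}$ in the second. We give both blocks maximal coherence with the sign of $T_o$. The total concurrence is $2\alpha+2\beta=\Phi(|T_o|,q)$. Between these two cases $\Phi$ is linear, so mixtures cover the remaining values.

\emph{At least one site even.} For each even type, we choose one state with $m=0$ and one doublet with $m=\pm1$:
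\begin{align}
\text{type }(0,1):&\quad\ket{0,0},\quad\{\ket{2,0},\ket{0,2}\},\nonumber\\
\text{type }(1,0):&\quad\ket{1,1},\quad\{\ket{3,1},\ket{1,3}\}.\nonumber
\end{align}
Whether $m$ vanishes can thus be chosen independently of the types. Odd sites are given a single atom.

In the sector with $A$ even and $B$ odd, we assign total probability $a-\max(z,a_0)\in[0,p_{eo}]$ to $m_A=0$, and the rest to $m_A=1$. The sector with the sites exchanged is treated in the same way.

In the sector with two even sites, we assign the probabilities
\begin{align}
z,\quad\max(z,a_0)-z,\quad\max(z,b_0)-z,\quad s(z)\nonumber
\end{align}
to the alternatives that $m$ vanishes on both sites, only on $A$, only on $B$, or on neither. They sum to $p_{ee}$, and the resulting state has the required $a$, $b$, and $z$.

We use product Fock states everywhere except in the last alternative, which is absent if $s(z)=0$. There we use the normalized two-qubit state with $t=T_e/s(z)$ and
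\begin{align}
w_{+-}=w_{-+}&=\max(|t|/2,\,1/4),\nonumber\\
w_{++}=w_{--}&=1/2-w_{+-}.\nonumber
\end{align}
Its concurrence is $\max(0,2|t|-1)$ by Eq.~\eqref{xstate}. This proves Eq.~\eqref{cost}.

\emph{Matching the value of $K$.} If $\tau=0$, then $K_-\leq K\leq K_+$. By continuity, some $z\in[z_-,z_+]$ satisfies $|K-z|\leq s(z)/2$. The choice $T_o=0$ and $T_e=K-z$ then gives $E_p=0=F$.

If $\tau>0$, let $\eta=+$ for $K>K_+$ and $\eta=-$ for $K<K_-$. We choose $z=z_\eta$ and
\begin{align}
T_o&=\eta\min(\tau,\,2\alpha+2\beta),\nonumber\\
T_e&=\eta\big[\tfrac12s(z_\eta)+\max(0,\tau-2\alpha-2\beta)\big].\nonumber
\end{align}
Then Eq.~\eqref{K} holds, and the right-hand side of Eq.~\eqref{cost} equals $\Phi(\tau,q)=F$.

It remains to check that $|T_e|\leq s(z_\eta)$, which is in question only for $\tau>2\alpha+2\beta$. Let an asterisk denote the values for the state that produced the data. Equations~\eqref{K}, \eqref{odd}, and \eqref{evenbound} give
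\begin{align}
\eta K\leq\eta z^*+s(z^*)+2\alpha^*+2\beta^*.\nonumber
\end{align}
The function $\eta z+s(z)$ is largest at $z_\eta$, so
\begin{align}
\tau\leq\tfrac12s(z_\eta)+2\alpha^*+2\beta^*.\label{feasible}
\end{align}
In the case at hand, $\Phi(\tau,q)=2\tau-2\alpha-2\beta>\tau$. If $\alpha^*+\beta^*$ exceeded $\alpha+\beta$, every entry of $\Phi(\tau,q^*)$ would be smaller than this value, contradicting the choice of $q$. Hence $\alpha^*+\beta^*\leq\alpha+\beta$, and Eq.~\eqref{feasible} gives $|T_e|\leq s(z_\eta)$.

The constructed state reproduces all data and has $E_p\leq F$. By Eq.~\eqref{F}, equality holds. This completes the proof of the theorem.

\subsection{Quality of the bound for holes and single impurities}

We write $\rho_{\up\down}=\bra{\up,\down}\hat\rho\ket{\down,\up}$ and evaluate the bound in two situations. The stated properties of the state serve only to predict the data. An experimenter does not need to assume them.

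First, let all defects be holes, with arbitrary correlations. Then $a_0=b_0=z_\pm=K_\pm=p_{ee}$, and $U_{11}$ and $U_{00}$ equal the spin-$1/2$ populations $P_{\up,\up}$ and $P_{\down,\down}$. We find
\begin{align}
F_0=2|\Re\rho_{\up\down}|-2\sqrt{P_{\up,\up}P_{\down,\down}}.\nonumber
\end{align}
This is the bound that Ref.~\cite{Mazza} derived for fully spin-resolved detection.

Second, let there be at most one plus atom and arbitrarily many minus atoms. This describes impurity dynamics in the Bose-Hubbard model at any temperature and hopping strength. Now $U_{11}=P_{11}(0)=0$, so $\alpha=0$ throughout ${\cal Q}$ and $F\geq\tau$.

The exchange~\eqref{X} must connect two states that each contain at most one plus atom. Among the matched blocks, only the spin-$1/2$ sector allows this, and so $K=z+2\Re\rho_{\up\down}$. As $z\in[K_-,K_+]$, we have $\tau\leq2|\Re\rho_{\up\down}|\leq2\beta^*$, which gives $\Phi(\tau,q^*)=\tau$. The optimal bound therefore has the closed form $F=\tau$.

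Using $0\leq z\leq p_{ee}$, $K_+\leq p_{ee}$, and $K_-\geq-p_{ee}/2$, we obtain
\begin{align}
F=\tau\geq2|\Re\rho_{\up\down}|-\tfrac32p_{ee}.\label{impurity}
\end{align}
In comparison,
\begin{align}
\bar G_b=2\Re\rho_{\up\down}-(a+b-z).\nonumber
\end{align}
For uncorrelated defects of density $\epsilon$, we have $p_{ee}=\epsilon^2$. The loss in Eq.~\eqref{impurity} is then of second order, whereas $\bar G_b$ loses $2\epsilon-\epsilon^2$ if the defects are holes.

For the value $\epsilon=0.032$ reported in Ref.~\cite{Fukuhara}, these expressions give a loss of at most $0.0016$ for $F$ and of up to $0.063$ for $\bar G_b$. The bound $F$ thus has the sensitivity that $\bar G_c$ was designed to reach, without its assumptions.

\section{Scheme for the spin-$1/2$ sector}\label{half}

\subsection{Lower bound}

The four settings cannot reveal in which number sector the entanglement resides. The local isometry $\ket{n^+,n^-}\to\ket{n^++2,n^-+2}$ preserves the types and $m$, and hence all data, but it empties the spin-$1/2$ sector. Any positive bound on $C(\hat\rho^{1,1})$ therefore needs further input.

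The required input is the probability $h_j$ that $n_j$ is odd and at least three. The odd matched blocks other than $\hat\rho^{1,1}$ contribute at most $h_A+h_B$ to $|T_o|$. By Eq.~\eqref{evenbound} and Sec.~\ref{even}, $z+T_e$ lies in the interval
\begin{align}
I\defs[\,z_--s(z_-),\ z_++s(z_+)\,]\subset[-p_{ee},p_{ee}].\nonumber
\end{align}
Applying Eq.~\eqref{qubit} to $\hat\rho^{1,1}$, for which $x\leq\sqrt{U_{11}U_{00}}$, we find for every state
\begin{align}
C(\hat\rho^{1,1})\geq{\rm dist}(K,I)-2\sqrt{U_{11}U_{00}}-h_A-h_B.\label{sector}
\end{align}

Under \textbf{A1}, the last two terms vanish and no other assumption is needed. If \textbf{A2} holds as well, then $T_e=0$ and $I$ can be replaced by $[z_-,z_+]$. Since $z_+\leq\min(a,b)$ and $U_{11}U_{00}\leq P_{11}(0)P_{11}(\pi)$, the right-hand side is then at least $\bar G_b+\max(a,b)$. It thus improves on $\bar G_b$ under the assumptions of that bound, and does so strictly whenever holes are present.

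\subsection{Measuring the higher occupations}

Assumption \textbf{A1} can be replaced by two measurements that use only global pulses and push-outs. Both begin with a pulse for which $\phi$ and $\cos\theta$ are uniformly random, followed by a push-out.

The measured spin axis is then uniform on the sphere. The states with fixed $n$ form an irreducible representation of $SU(2)$. By Schur's lemma, the number of remaining atoms is uniformly distributed on $\{0,\dots,n\}$, whatever the initial state in that sector.

In the first sequence, we take an image at this point. Site $j$ appears occupied with probability
\begin{align}
D_j^{(1)}=\sum_np_j(n)\frac{\lceil n/2\rceil}{n+1},\nonumber
\end{align}
where $p_j(n)$ is its atom number distribution.

In the second sequence, we add a $\pi/2$ pulse and another push-out before the image. Each remaining atom survives independently with probability $1/2$. The final number is therefore odd with probability $1/2$, unless the site was already empty. This gives
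\begin{align}
D_j^{(2)}=\sum_np_j(n)\frac{n}{2(n+1)}.\nonumber
\end{align}

All even $n$ cancel in the difference. With the probability $p_j^{\rm odd}$ taken from the image without push-out, we obtain
\begin{align}
\bar h_j&\defs2p_j^{\rm odd}-8\big(D_j^{(1)}-D_j^{(2)}\big)\nonumber\\
&=\sum_{n\ \rm odd}\frac{2(n-1)}{n+1}\,p_j(n).
\end{align}
The coefficient vanishes for $n=1$, equals one for $n=3$, and lies between one and two for larger $n$. Hence $h_j\leq\bar h_j\leq2h_j$.

Substituting $\bar h_j$ for $h_j$ in Eq.~\eqref{sector} gives a bound on $C(\hat\rho^{1,1})$ that contains only measured quantities and holds for all states. The correction vanishes whenever \textbf{A1} is true.

\section{Scheme for fermions}\label{fermions}

Spin removal combined with parity imaging is also used for fermions~\cite{Parsons}. In a single band, the four types correspond to the four local states, and $E_p=C(\hat\rho^{1,1})$.

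A doubly occupied site is now a spin singlet, which is invariant under pulses and leaves one atom after every push-out. Contrary to a remark in Ref.~\cite{Mazza}, push-out data therefore cannot simply be inserted into the spin-resolved bound
\begin{align}
|4P_{11}(\pi/2)-p_{oo}|-2\sqrt{P_{11}(0)P_{11}(\pi)}.\nonumber
\end{align}
A doubly occupied site next to $\ket{\up}$ would give the value $2$.

Section~\ref{populations} applies unchanged, and $a$ and $b$ are fixed by $r$ and $c$. The observable $\hat X$ equals $+1$ on an empty site and $-1$ on a doubly occupied one. By Eq.~\eqref{W}, the probability that both sites are empty or both are doubly occupied is
\begin{align}
L=W_{11,00}-q_{11}-q_{00}.\nonumber
\end{align}
The even sector contributes $2L-p_{ee}$ to $K$, and the mixed-parity sectors contribute nothing. The coherence is thus determined by $q$:
\begin{align}
2\Re\rho_{\up\down}=T(q)\defs K+p_{ee}-2(W_{11,00}-q_{11}-q_{00}).\nonumber
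\end{align}
Equation~\eqref{qubit} now gives
\begin{align}
C(\hat\rho^{1,1})\geq\min_{\substack{q\in{\cal Q}\\|T(q)|\leq2\beta}}\max\big(0,|T(q)|-2\alpha\big).\label{fermi}
\end{align}

This bound is again optimal. Extend a minimizer to a table $\Gamma$, take the corresponding mixture of Fock states, and add the real coherence $\rho_{\up\down}=T(q)/2$. The result is a state with the given data, and it attains Eq.~\eqref{fermi} by Eq.~\eqref{xstate}.

For antiferromagnetic correlations, the inequalities $2\alpha\leq q_{11}+q_{00}\leq W_{11,00}$ yield the linear bound
\begin{align}
C(\hat\rho^{1,1})\geq-K-p_{ee}-W_{11,00}.
\end{align}
An entangled $SU(2)$-invariant state has $q_{11}=q_{00}$ and $C=-T-2\alpha$, so the linear bound falls short by exactly $3L$. In particular, doublon-hole pairs on the two sites cause no loss.

\section{Conclusion and outlook}

We have found the exact amount of two-site spin-entanglement certified by the four imaging settings of Ref.~\cite{Mazza}, for bosons with arbitrary occupation numbers and for single-band fermions. No assumption on the state is made, and no larger bound can be derived from the same two-site probabilities. Existing data sets containing these settings can be evaluated directly. For bosons, two more global sequences locate the entanglement in the spin-$1/2$ sector.

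Our optimality statements concern ideal operations and exact probabilities for these four settings. We do not claim optimality for Eq.~\eqref{sector}. As in Ref.~\cite{Mazza}, the imaginary part of $\rho_{\up\down}$ is invisible unless a field gradient is applied first. It remains open how much could be gained from further pulse angles or from the outcomes on neighboring sites, which are recorded in the same images.

\end{document}
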